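# Abelian schemes and a gap theorem for the second Chern class of minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Schreieder classified the $n$-dimensional minimal models with $\kappa=n-1$ and $c_2\cdot K^{n-2}=0$. We extend their classification to every Kodaira dimension $1\le\kappa\le n-1$ and to klt singularities. We also show that their product structure already appears when $c_2\cdot K^{n-2}$ is smaller than a constant depending only on $n$. In dimension four this smallness forces vanishing. Thus Kollár's gap conjecture, previously known for threefolds, holds for good minimal fourfolds.

## 1. Introduction

We work over $\mathbb C$. A *minimal model* is a projective $\mathbb Q$-factorial terminal variety with nef canonical class. It is *good* if that class is semiample. An open set is *big* if its complement has codimension at least two. We write $a(F,X)$ for log discrepancies and $\hat c_2$ for the orbifold second Chern class of a klt variety. For terminal varieties $\hat c_2=c_2$.

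### Known results

Call $Y=(T\times E)/G$ a *diagonal quotient* if:

- $Y$ has canonical singularities;
- $E$ is an elliptic curve and $T$ is normal and projective with $K_T$ ample;
- the finite group $G$ acts diagonally, and faithfully on each factor.

**Theorem (Hao–Schreieder [HS, Theorem 1.1]).** *A minimal model $X$ of dimension $n$ with $\kappa(X)=n-1$ satisfies $c_2(X)\cdot K_X^{n-2}=0$ if and only if it is birational to a diagonal quotient for which $G$ acts freely in codimension two.*

More generally, let $X$ be projective and klt, with $K_X$ semiample of Kodaira dimension $\kappa$. For an ample divisor $H$ put
$$\gamma_j=\hat c_2(X)\cdot K_X^{j}\cdot H^{n-2-j},\qquad 0\le j\le n-2 .$$
Then $\gamma_j=0$ for $j>\kappa$, and $\gamma_j>0$ for $j\le\kappa-2$ by Miyaoka's inequality [IMM, Theorem 1.1(A)]. By Lu–Taji [LT], $\gamma_\kappa=0$ exactly when the general Iitaka fibre is a quasi-étale quotient of an abelian variety.

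This leaves $\gamma_{\kappa-1}$. Its vanishing has been classified in the two extreme cases: for $\kappa=n-1$ and $X$ terminal in [HS], and for $\kappa=1$ by Iwai–Matsumura [IM] and Iwai–Matsumura–Müller [IMM]. For intermediate $\kappa$, Müller [Mül, Theorem B] treats the case where a Miyaoka–Yau type equality holds in addition. In that case $X$ is birational to a quotient of the product of an abelian variety and a ball quotient.

Kollár [Kol94] conjectured that the nonzero values of $c_2\cdot K$ on minimal threefolds are bounded away from zero. This was proved in [HS, Theorem 1.5], completing work of Kollár and Grassi [Gra].

### New results

A *standard quotient* is a variety $Y=\mathcal A/G$, where:

- $T$ is a projective klt variety with $K_T$ ample;
- $p:\mathcal A\to T$ is a projective abelian scheme;
- $G$ is a finite group of automorphisms of the variety $\mathcal A$, acting freely in codimension one and compatibly with an action on $T$.

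The group need not preserve the zero section.

**Theorem A.** *Let $X$ be a projective klt variety of dimension $n$ with $K_X$ semiample and $1\le\kappa=\kappa(K_X)\le n-1$. Let $f:X\to S$ be the Iitaka fibration and $H$ an ample divisor. The following are equivalent.*

1. *$\hat c_2(X)\cdot K_X^{\kappa-1}\cdot H^{n-\kappa-1}=0$.*
2. *There are a standard quotient $Y=\mathcal A/G$ with $T/G\cong S$ and a birational map $X\dashrightarrow Y$ over $S$ that is an isomorphism over a big open subset of $S$.*

*The map in (2) is crepant. If $\kappa=n-1$, one can take $\mathcal A=T\times E$, with $G$ acting diagonally and faithfully on each factor.*

For terminal varieties this gives a purely birational classification.

**Corollary B.** *A minimal model with $1\le\kappa\le n-1$ is good and satisfies (1) if and only if it is birational to a standard quotient that is canonical, and is terminal over a big open subset of $T/G$.*

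For $\kappa\le n-2$, abelian schemes cannot be replaced by products. An example is the product of a non-isotrivial family of abelian surfaces over a compact Shimura curve, an abelian variety and a canonically polarized manifold.

The second theorem weakens the hypothesis of [HS] from vanishing to smallness.

**Theorem C.** *For every $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $X$ be a good minimal model of dimension $n$ with $c_2(X)\cdot K_X^{n-2}<\varepsilon_n$.*

*(a) If $\kappa(X)\neq n-1$, then $c_2(X)\cdot K_X^{n-2}=0$.*

*(b) If $\kappa(X)=n-1$, then $X$ is birational to a diagonal quotient $(T\times E)/G$.*

*(c) In (b), suppose that $n\le4$ or that $T$ has only quotient singularities. Then $G$ acts freely in codimension two and $c_2(X)\cdot K_X^{n-2}=0$.*

**Corollary D.** *There is $\varepsilon>0$ such that every good minimal fourfold satisfies $c_1^2c_2=0$ or $c_1^2c_2\ge\varepsilon$.*

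Parts (a) and (b) follow quickly from known effectivity results, and the substance is in (c). The threefold proof in [HS] bounds the Cartier index of $K_X$, using that canonical surfaces are Gorenstein. No such bound exists in dimension four. We instead bound from below the canonical degree of a divisor fixed by an automorphism (Theorem 5.1). For $n\ge5$ we do not prove the gap when $T$ has non-quotient singularities; by Theorem C this is the only remaining case.

A proof of the abundance conjecture has been announced in [OAI]. It would make the semiampleness assumptions above automatic for nef $K_X$. We do not use it.

## 2. Slicing

Let $X$ and $f$ be as in Theorem A, and put $g=n-\kappa$. Write $K_X\sim_{\mathbb Q}f^*A$ with $A$ ample, and choose a very ample divisor $L\sim_{\mathbb Q}mA$. As in [Gra, HS], let $C\subset S$ be the intersection of $\kappa-1$ general members of $|L|$. We call $Z=f^{-1}(C)$ a *slice*.

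**Lemma 2.1.** *The slice $Z$ is klt, $K_Z$ is the pullback of an ample $\mathbb Q$-divisor on $C$, and*
$$\hat c_2(Z)\cdot H^{g-1}=m^{\kappa-1}\gamma_{\kappa-1}.$$

*Proof.* The first two claims follow from Bertini's theorem and adjunction. Outside a subset of codimension three, $X$ is an orbifold and $Z$ is a suborbifold with normal bundle $f^*\mathcal O_C(L)^{\oplus(\kappa-1)}$. By the Whitney formula, $\hat c_2(X)|_Z-\hat c_2(Z)$ is a combination of $K_Z\cdot f^*L$ and $(f^*L|_Z)^2$. Both vanish, being products of two divisors pulled back from a curve. ∎

We use the following case of [IMM, Theorem 1.1(B)].

**Theorem 2.2.** *Let $Z$ be projective and klt, with $K_Z$ semiample of Kodaira dimension one. If $\hat c_2(Z)\cdot H^{\dim Z-2}=0$ for an ample $H$, then some finite quasi-étale cover of $Z$ is an abelian scheme over a smooth projective curve.*

The fibres of this abelian scheme have trivial canonical class, so they are contracted by the Iitaka fibration of $Z$.

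## 3. Proof of Theorem A and Corollary B

Assume (2). A general curve $C$ lies in the big open set over which $X\cong Y$, and its preimage $\tilde C\subset T$ is smooth. The map $\mathcal A_{\tilde C}\to Z$ is quasi-étale. The tangent bundle of $\mathcal A_{\tilde C}$ is an extension of bundles pulled back from $\tilde C$, so its second Chern class vanishes. Lemma 2.1 gives (1).

Now assume (1), and take $H$ Cartier. We construct covers locally over $S$ and then replace them by a canonical one. Rigidification by level structures is classical; compare [Kol93] for a similar use.

### Step 1. Local covers

A *torus fibration* is a smooth projective morphism $P\to V$ of smooth varieties whose fibres are abelian varieties, with no origin chosen. An *admissible cover* over a dense open set $U\subset S$ is a connected finite quasi-étale Galois cover $P\to X_U$ such that, in the Stein factorization $P\to V\to U$, the first map is a torus fibration.

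By purity, a connected quasi-étale cover of a torus fibration $P\to V$ is étale. It is therefore a torus fibration over a finite étale cover of $V$. In particular, two admissible covers over the same $U$ are dominated by a third.

**Lemma 3.1.** *Given finitely many prime divisors on $S$, there is an admissible cover over an open set meeting all of them.*

*Proof.* If $\kappa=1$, apply Theorem 2.2 to $X$ and take the Galois closure.

Otherwise take $\kappa$ general sections of $L$ and blow up their finitely many common zeros. This gives a morphism $\tilde S\to\mathbb P^{\kappa-1}$, under which each given divisor dominates $\mathbb P^{\kappa-1}$. The general fibre of $\tilde X=X\times_S\tilde S\to\mathbb P^{\kappa-1}$ is a slice. The algebraic closure of $\mathbb C(\mathbb P^{\kappa-1})$ is isomorphic to $\mathbb C$, so Theorem 2.2 applies to the geometric generic fibre, by Lemma 2.1.

Spread the resulting cover out over a dense open set $Q\subset\mathbb P^{\kappa-1}$. We obtain a smooth variety $V$ finite over $\tilde S_Q$, an abelian scheme $P\to V$, and a compatible finite quasi-étale map $P\to\tilde X_Q$. Let $U$ be $\tilde S_Q$ minus the exceptional divisors, and take the Galois closure over $X_U$. ∎

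Applying the lemma twice, we obtain admissible covers over open sets $U_1,U_2$ whose union $S^\circ$ is big.

### Step 2. A canonical cover

We regard all function fields as subfields of a fixed algebraic closure of $\mathbb C(X)$.

Let $P\to X_U$ be admissible with group $\Gamma$. Let $\Lambda\subset\Gamma$ be the normal subgroup of elements that act trivially on $V$ and by translations on the fibres. A nonzero torsion section of an abelian scheme vanishes nowhere. Hence $\Lambda$ acts freely and $\bar P=P/\Lambda\to V$ is a torus fibration.

Let $\mathcal H$ be the pullback of $\mathcal O_X(3H)$ to $\bar P$. For $x\in\bar P$, let $\iota_x$ be the inversion with centre $x$ on the fibre through $x$. Set
$$\Sigma(P)=\{x\in\bar P:\ \iota_x^*\mathcal H\cong\mathcal H\text{ on the fibre through }x\}.$$
Write $\phi_H$ for the polarization defined by $H$. The morphism
$$\bar P\to\operatorname{Pic}^0(\bar P/V),\qquad x\mapsto\iota_x^*\mathcal H\otimes\mathcal H^{-1},$$
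is equivariant for the isogeny $6\phi_H$, up to sign. So $\Sigma(P)$ is a torsor under $\ker(6\phi_H)$. It is finite étale over $V$ and $\Gamma$-invariant. Call $P$ *split* if $\Sigma(P)$ is a disjoint union of sections.

If $P'\to P$ is a map of admissible covers over $U$, then
$$\bar P'=\bar P\times_VV',\qquad \Sigma(P')=\Sigma(P)\times_VV'. \tag{3.1}$$
Indeed, $P'\to P\times_VV'$ is a Galois cover and fibrewise an isogeny, so its deck transformations are translations. Each element of $\Lambda$ acts on $P\times_VV'$ over $X$ and lifts to an element of $\Lambda'$. Conversely, $\Lambda'$ maps into $\Lambda$. So $\Lambda'$ is exactly the Galois group of $P'\to\bar P\times_VV'$, which proves (3.1).

It follows that every admissible cover is dominated by a split one over the same $U$: split $\Sigma(P)$ by an étale cover of $V$ and take the Galois closure.

For split $P$, let $R\supset\Lambda$ be the kernel of the action of $\Gamma$ on the finite set of sections in $\Sigma(P)$. By (3.1), $R'$ is the preimage of $R$ in $\Gamma'$. Hence the field $\mathbb C(P)^R$ does not change when we enlarge $P$ or shrink $U$. It is therefore the same for all split admissible covers.

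Let $X'$ be the normalization of $X$ in this field. Let $G=\Gamma/R$ be its Galois group, and let $X'\to T\xrightarrow{q}S$ be the Stein factorization. Then $T/G=S$. Over each $U_i$ we have $X'=P/R$ and $T=V/R$ for a split cover $P$. In particular $X'\to X$ is quasi-étale over $S^\circ$.

Choose a section in $\Sigma(P)$ as origin. Then $\bar P$ is a polarized abelian scheme, and $\Sigma(P)$ consists of torsion sections and contains all the $3$-torsion. Choose a basis of the $3$-torsion. By (3.1) we can make these choices compatibly over $U_1$ and $U_2$.

Let $\mathcal U\to\mathcal M$ be the universal family over the relevant component of the fine moduli scheme of polarized abelian varieties with level-$3$ structure [MFK, Chapter 7]. The variety $\mathcal M$ is quasi-projective, and is a quotient of Siegel space by a torsion-free group. Since $R$ preserves the origin, the polarization and the level structure, it acts on $\bar P=V\times_{\mathcal M}\mathcal U$ through the first factor only. Hence $P/R=(V/R)\times_{\mathcal M}\mathcal U$.

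Putting $T^\circ=q^{-1}(S^\circ)$, we obtain a morphism $T^\circ\to\mathcal M$ with
$$X'_{S^\circ}=T^\circ\times_{\mathcal M}\mathcal U. \tag{3.2}$$

### Step 3. Extension over $T$

We first find a boundary $\Delta$ with $(T,\Delta)$ klt. Write the pullback of $K_X$ as $K_{X'}+B'$. The pair $(X',B')$ is sub-klt, and $B'$ is supported over $T\setminus T^\circ$. The canonical bundle formula [Amb, Theorem 0.2] gives a resolution $\mu:\hat T\to T$ with
$$\mu^*q^*A\sim_{\mathbb Q}K_{\hat T}+\hat B+\hat M,$$
where $(\hat T,\hat B)$ is sub-klt and $\hat M$ is nef. The discriminant $\mu_*\hat B$ vanishes by (3.2). As $\hat M+\mu^*q^*A$ is nef and big, it is $\mathbb Q$-linearly equivalent to an effective $\hat\Delta$ with $(\hat T,\hat B+\hat\Delta)$ sub-klt. Take $\Delta=\mu_*\hat\Delta$.

By Braun [Bra, Theorem 1], every point of $T$ then has a connected analytic neighbourhood $N$ with $\pi_1(N_{\rm reg})$ finite. The set $N_{\rm reg}\cap T^\circ$ has the same fundamental group, so its map to $\mathcal M$ lifts to Siegel space.

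Realize Siegel space as the symmetric matrices of operator norm less than one. By normality the lift extends holomorphically to $N$. By the maximum principle its norm remains less than one. Thus $T^\circ\to\mathcal M$ extends holomorphically to $T$, and the extension is algebraic because $T$ is projective.

Put $\mathcal A=T\times_{\mathcal M}\mathcal U$. Over $T^\circ$, each $\sigma\in G$ is an isomorphism of abelian schemes $\mathcal A\to\sigma^*\mathcal A$ followed by translation by a torsion section. Over a normal base, torsion sections extend from dense open sets, and so do homomorphisms [FC, Proposition I.2.7]. Hence $G$ acts on $\mathcal A$. The action is free in codimension one because $\mathcal A_{T^\circ}$ is big in $\mathcal A$. The quotient $Y=\mathcal A/G$ agrees with $X$ over $S^\circ$.

### Step 4. Ampleness of $K_T$

Let $\lambda$ be the Hodge line bundle on $T$, which is pulled back from $\mathcal M$. Since $K_{\mathcal A}=p^*(K_T+\lambda)$, we have $K_T+\lambda\sim_{\mathbb Q}q^*A$. So $K_T$ is $\mathbb Q$-Cartier and $T$ is klt.

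Every map $\mathbb P^1\to\mathcal M$ is constant. Hence $K_T$ is positive on all rational curves, and it is nef by the cone theorem.

Let $T\to T_1\to\mathcal M$ be the Stein factorization. A resolution of $T_1$ carries a polarized variation of Hodge structure with generically immersive period map, so it is of general type [Zuo]. On the fibres of $T\to T_1$ the divisor $K_T$ is ample. Subadditivity of log Kodaira dimension for fibres of log general type [KP, §9] shows that $K_T$ is big.

Thus $K_T$ is semiample. Write it as ample plus an effective divisor $\Theta$. If its canonical morphism contracted a curve, the relative cone theorem for $(T,\delta\Theta)$ with $0<\delta\ll1$ would give a contracted rational curve. This is impossible, so $K_T$ is ample. This proves (2).

### Step 5. The remaining assertions

In the situation of (2), let $S^\circ$ be a big open set over which $X\cong Y$. Since $Y\to S$ is equidimensional, $K_Y$ is $\mathbb Q$-linearly equivalent to the pullback of $A$. On a common resolution, a multiple of the difference between the pullbacks of $K_X$ and $K_Y$ is therefore the divisor of a rational function. This function has no zeros or poles over $S^\circ$, so it is constant. Hence $X\dashrightarrow Y$ is crepant.

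If $g=1$, then $\mathcal M$ is affine, so $\mathcal A=T\times E$. Torsion sections and group automorphisms are constant, so $G$ acts diagonally. It acts faithfully on $E$ because it permutes the sections in $\Sigma(P)$ faithfully.

An element of $G$ acting trivially on $T$ must be a translation, since otherwise it would fix a divisor. It has a representative in $\Gamma$ acting trivially on $V$. That representative lies in $\Lambda\subset R$, so the element is trivial. This completes the proof of Theorem A. ∎

*Proof of Corollary B.* If $X$ is good and satisfies (1), the quotient $Y$ of Theorem A is terminal over a big open set. It is canonical because it is crepant to $X$.

Conversely, let $X$ be birational to such a $Y$. As $\lambda$ is nef, $K_Y$ is the pullback of an ample $\mathbb Q$-divisor on $S=T/G$. A terminalization $X^+\to Y$ is a minimal model, so it is connected to $X$ by flops [Kaw]. Hence $X$ is good, with Iitaka base $S$.

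Choose a big open set $S^\circ$ over which $T$ is smooth and $Y$ is terminal. There $Y$ is $\mathbb Q$-factorial and equals $X^+$. So $X_{S^\circ}\dashrightarrow Y_{S^\circ}$ is an isomorphism in codimension one.

The transform of $H$ pulls back to a relatively big divisor on the abelian scheme over $S^\circ$. It is ample on the general fibre. It is then ample on every fibre, since nondegeneracy and the index of a line bundle are constant in families of abelian varieties. Thus $X_{S^\circ}$ and $Y_{S^\circ}$ are the relative Proj of the same algebra, and Theorem A gives (1). ∎

## 4. A volume bound

We use the following theorem of Birkar [Bir, Corollary 1.2].

**Theorem 4.1.** *Given $k$ and $\epsilon>0$, there are positive integers $m,l$ with the following property. If $W$ is a projective $\epsilon$-lc variety of dimension $k$ and $N$ is a nef and big integral Weil divisor on $W$, then $|m(K_W+lN)|$ defines a birational map.*

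The divisors we must study are not uniformly $\epsilon$-lc. We will apply Theorem 4.1 to a $\mathbb P^1$-fibration over them instead.

For a $\mathbb Q$-Cartier integral Weil divisor $M$ on a klt variety $D$, define its total space
$$\mathbb V(M)=\operatorname{Spec}_D\bigoplus_{j\ge0}\mathcal O_D(-jM).$$
Locally it is $(\tilde D\times\mathbb A^1)/\mu_r$, where $\tilde D\to D$ is the quasi-étale index-one cover of $M$. In particular it is klt.

For $0<\epsilon\le1$, call $(D,M)$ *$\epsilon$-tame* if every prime divisor over $\mathbb V(M)$ whose centre lies in the zero section has log discrepancy at least $\epsilon$. This condition is analytically local on $D$.

Let $V'\to V$ be a finite surjection of normal $\mathbb Q$-Gorenstein varieties, and let $F'$ lie over $F$ with ramification index $\rho$. The Hurwitz formula gives
$$a(F,V)\ge a(F',V')/\rho. \tag{4.1}$$
Applied to $\mathbb V(M)\to\mathbb V(\ell M)$, this shows that if $(D,M)$ is $\epsilon$-tame, then $(D,\ell M)$ is $(\epsilon/\ell)$-tame.

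**Proposition 4.2.** *Given $e$ and $\epsilon$, there is $v(e,\epsilon)>0$ with the following property. Let $(D,M)$ be $\epsilon$-tame, with $D$ projective of dimension $e$ and $M$ nef and big. If $K_D\cdot M^{e-1}\le2M^e$, then $M^e\ge v(e,\epsilon)$.*

*Proof.* Glue $\mathbb V(M)$ and $\mathbb V(-M)$ along the complements of their zero sections $D_+$ and $D_-$. We obtain a projective klt variety $\pi:W\to D$, locally of the form $(\tilde D\times\mathbb P^1)/\mu_r$. The sections $D_\pm$ are disjoint and $\mathbb Q$-Cartier. Over a big open subset of $D$, the map $\pi$ is a $\mathbb P^1$-bundle, so
$$D_+\sim D_-+\pi^*M,\qquad K_W\sim\pi^*K_D-D_+-D_-.$$
Thus $D_+|_{D_+}\sim_{\mathbb Q}M$. It follows that $D_+$ is nef, and
$$D_+^{e+1}=M^e,\qquad K_W\cdot D_+^e=(K_D-M)\cdot M^{e-1}\le M^e.$$

By [BCHM, Corollary 1.4.3], there is a projective birational morphism $W'\to W$, with $W'$ $\mathbb Q$-factorial, extracting exactly the finitely many divisors of log discrepancy less than $\epsilon$. The crepant boundary on $W'$ is effective, so $W'$ is $\epsilon$-lc. By tameness, no extracted divisor has centre in $D_+$. Hence the pullback $N$ of $D_+$ is an *integral* nef and big divisor.

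By Theorem 4.1, $|m(K_{W'}+lN)|$ is birational, with $m,l$ depending only on $e$ and $\epsilon$. Its free part $B$ on a resolution satisfies $B^{e+1}\ge1$. The Khovanskii–Teissier inequality gives
$$m(1+l)M^e\ \ge\ m(K_{W'}+lN)\cdot N^e\ \ge\ B\cdot N^e\ \ge\ (M^e)^{e/(e+1)}.$$
Therefore $M^e\ge(m(1+l))^{-(e+1)}$. ∎

## 5. Divisors fixed by an automorphism

**Theorem 5.1.** *For every $d\ge2$ there is $\delta_d>0$ with the following property. Let $T$ be a projective variety of dimension $d$ with canonical singularities and $K_T$ ample. Assume that $d\le3$ or that $T$ has quotient singularities. If a nontrivial automorphism $\sigma$ of finite order fixes a prime divisor $D\subset T$ pointwise, then*
$$K_T^{d-1}\cdot D\ge\delta_d .$$

We begin with two local lemmas. In both, $T$ is canonical, $\sigma\ne1$ has finite order and fixes $D$ pointwise, and $M=K_T|_{D^\nu}$ on the normalization $D^\nu$. Canonical singularities are Gorenstein in codimension two, so $M$ is an integral Weil divisor.

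**Lemma 5.2.** *Over a quotient singularity of $T$, the variety $D^\nu$ is klt and $(D^\nu,M)$ is $1$-tame.*

*Proof.* Write the germ as $\mathbb C^d/\Gamma$, where $\Gamma$ contains no pseudoreflections. The lifts of the powers of $\sigma$ form a finite group, which we linearize. Each branch $\tilde D$ of the preimage of $D$ is fixed pointwise by some lift of $\sigma$, so it is a hyperplane. If $\Gamma_0\subset\Gamma$ is its stabilizer, then locally
$$D^\nu=\tilde D/\Gamma_0,\qquad \mathbb V(M)=(\tilde D\times\mathbb C_w)/\Gamma_0,$$
where the action on $w$ makes $w\,dx_1\wedge\dots\wedge dx_d$ invariant.

Let $F$ be a divisor with centre in the zero section. Choose $\tilde F$ over $\tilde D\times\mathbb C$ lying above it, with ramification index $\rho$, and put $v=\operatorname{ord}_{\tilde F}/\rho$. Then $v(w)>0$. The inertia group has a generator $h$ such that $h^*\varphi=e^{2\pi i\theta}\varphi$ implies $v(\varphi)\equiv\theta \pmod{\mathbb Z}$.

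Choose linear coordinates with $\tilde D=\{x_d=0\}$ and $h^*x_j=e^{2\pi i\theta_j}x_j$, where $0\le\theta_j<1$. By (4.1) and log canonicity of the coordinate hyperplanes,
$$a(F,\mathbb V(M))\ \ge\ \sum_{j<d}v(x_j)+v(w)\ \ge\ \sum_{j<d}\theta_j+v(w).$$

If $h=1$, then $v(w)\ge1$ and we are done. Otherwise $\sum_{j\le d}\theta_j\ge1$ by the Reid–Tai criterion. The number $\sum_{j\le d}\theta_j+v(w)$ is then an integer greater than one, hence at least two. So $a(F,\mathbb V(M))\ge2-\theta_d>1$. ∎

**Lemma 5.3.** *Over a terminal threefold singularity of index $r\ge5$, the surface $D^\nu$ is klt and $(D^\nu,M)$ is $1$-tame.*

*Proof.* By Lemma 5.2 we may assume that the index-one cover $\tilde T$ is singular. By Mori's classification [Mor],
$$\tilde T=\{xy+\psi(z^r,t)=0\}\subset\mathbb C^4,$$
where $\mu_r$ acts with weights $(1,-1,b,0)$ and $\gcd(b,r)=1$. The action on $\tilde T$ is free off the origin. A generator of $\omega_{\tilde T}$ has weight $b$.

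Let $\tilde G$ be the group of lifts of the powers of $\sigma$. Its character on the fibre of $\omega_{\tilde T}$ at the origin is faithful on $\mu_r$. So $\mu_r$ is central, and $\tilde G$ is abelian because $\tilde G/\mu_r$ is cyclic.

Embed $\tilde T$ equivariantly in its tangent space, diagonalize $\tilde G$, and choose a semi-invariant equation $\Phi$. The quadratic part of $\Phi$ is intrinsic up to a scalar. So $\Phi$ is $\mu_r$-invariant and contains the product of two coordinates of weights $1$ and $-1$. Rename these $x,y$, and call the other coordinates $z,t$, of weights $b,0$.

Let $\tilde D$ be a branch of the preimage of $D$, and let $\tilde\sigma$ be a lift of $\sigma$ fixing it pointwise. The fixed space of $\tilde\sigma$ in $\mathbb C^4$ is a coordinate subspace of dimension two or three. In the first case it equals $\tilde D$.

In the second case it is a coordinate hyperplane $\Pi$. Since $\Phi$ is irreducible and singular at the origin, $\Phi|_\Pi\ne0$. Hence $\Phi$ is $\tilde\sigma$-invariant. As $xy$ occurs in $\Phi$, the coordinate moved by $\tilde\sigma$ is neither $x$ nor $y$. So $\Pi$ has coordinates $x,y,u$, with $u=z$ or $u=t$.

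The monomials $x^2$ and $y^2$ are not $\mu_r$-invariant, so the Hessian of $\Phi|_\Pi$ in $x,y$ is nondegenerate. By the equivariant splitting lemma, $\tilde T\cap\Pi$ is $\mu_r$-equivariantly isomorphic to $\{xy=0\}$ or to $\{xy=u^k\}$.

In every case $\tilde D$ is $\mu_r$-invariant, and is smooth or Du Val. So locally $D^\nu=\tilde D/\mu_r$ is klt, and $\mathbb V(M)=(\tilde D\times\mathbb C_w)/\mu_r$ with $w$ of weight $-b$. It suffices to show that $\mathbb V(M)$ is canonical. There are three cases.

* **$\tilde D$ is a plane.** The weight $0$ cannot occur on it, since the action is free off the origin. So $\mathbb V(M)$ has type $\frac1r(1,-1,-b)$ or $\frac1r(\pm1,b,-b)$. It is canonical by the Reid–Tai criterion.
* **$\tilde D=\{xy=z^k\}$.** The generator $dx\wedge dz\wedge dw/x$ of the canonical sheaf is invariant. So $\mathbb V(M)$ is klt with Cartier canonical class, hence canonical.
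* **$\tilde D=\{xy=t^k\}$.** Let $D_+$ be the zero section. The pair $(\mathbb V(M),D_+)$ is plt. The form $dx\wedge dt\wedge dw/(xw)$ is invariant, so $K_{\mathbb V(M)}+D_+$ is Cartier. All exceptional log discrepancies of the pair are therefore positive integers, and $\mathbb V(M)$ is canonical. ∎

*Proof of Theorem 5.1.* Canonical surfaces have quotient singularities, so there are two cases: $T$ has quotient singularities, or $d=3$.

In the first case $D$ is $\mathbb Q$-Cartier. In the second, take a $\sigma$-equivariant resolution and run the equivariant minimal model program over $T$ (see [KM, §2.2]). This gives a crepant terminal model on which invariant divisors are $\mathbb Q$-Cartier. Replace $T$ by this model and $D$ by its strict transform. In both cases $K_T$ and $M$ are nef and big, and $M^{d-1}=K_T^{d-1}\cdot D$ is the number to be bounded.

By [HM, Tak], $K_T^d$ has a positive lower bound depending only on $d$. So we may assume $M^{d-1}\le K_T^d$. The Hodge index theorem then gives
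$$K_T^{d-2}\cdot D^2\ \le\ \frac{(K_T^{d-1}\cdot D)^2}{K_T^d}\ \le\ M^{d-1}.$$
By adjunction and effectivity of the different,
$$K_{D^\nu}\cdot M^{d-2}\ \le\ (K_T+D)\cdot D\cdot K_T^{d-2}\ \le\ 2M^{d-1}. \tag{5.1}$$
In the first case, Lemma 5.2 and Proposition 4.2 finish the proof.

In the second case, let $D'\to D^\nu$ resolve the singular points lying over points of $T$ of index at most four. Let $M'$ be the pullback of $12M$. Over points of index at most four, $D'$ is smooth and $M'$ is Cartier. Elsewhere Lemma 5.3 applies. Hence $M'$ is integral and $(D',M')$ is $\frac1{12}$-tame.

By (5.1) and the projection formula, $K_{D'}\cdot M'\le24M^2\le2M'^2$. Proposition 4.2 gives $144M^2\ge v(2,\frac1{12})$. ∎

## 6. Proof of Theorem C

Write $c(X)=c_2(X)\cdot K_X^{n-2}$. Let $f:X\to S$ be the Iitaka fibration, with $K_X\sim_{\mathbb Q}f^*A$.

If $\kappa\le n-3$, then $c(X)=0$. If $\kappa=n$, then $c(X)\ge\frac{n}{2n+2}K_X^n$ by [GKPT]. This is bounded below by [HM, Tak], so the case $\kappa=n$ is excluded once $\varepsilon_n$ is small.

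In the remaining cases the general fibre is an elliptic curve or a minimal surface of Kodaira dimension zero. Its canonical index and the middle Betti number of its canonical cover are bounded. By Birkar–Zhang [BZ, Theorem 1.2], there is therefore $m_0=m_0(n)$ such that $|m_0K_X|$ defines the Iitaka fibration. The members of this system are pullbacks of effective $\mathbb Q$-divisors on $S$. So on a resolution $\mu:\hat S\to S$ we have
$$m_0\mu^*A\sim_{\mathbb Q}N+(\text{effective}), \tag{6.1}$$
where $|N|$ is free and birational.

**The case $\kappa=n-2$.** If $F$ is the general fibre, then $c(X)=A^{n-2}c_2(F)$ with $c_2(F)\in\{0,12,24\}$. By (6.1), $A^{n-2}\ge m_0^{2-n}$. This proves (a).

**The case $\kappa=n-1$.** Since $X$ is terminal, a slice $Z\to C$ is a smooth relatively minimal elliptic surface. By Lemma 2.1,
$$m^{n-2}c(X)=\sum_{s\in C}\chi_{\rm top}(Z_s). \tag{6.2}$$
By Kodaira's classification, each summand is nonnegative and at least the pole order of the $j$-invariant at $s$. It is at least one if the local monodromy is nontrivial.

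Suppose that $j$ is nonconstant. We may assume that it is a morphism on $\hat S$, with general fibre $J$. By (6.1) and (6.2),
$$c(X)\ \ge\ J\cdot(\mu^*A)^{n-2}\ \ge\ m_0^{2-n}\,J\cdot N^{n-2}\ \ge\ m_0^{2-n}.$$
So if $\varepsilon_n\le m_0^{2-n}$, the fibration $f$ is generically isotrivial. By [HS, Theorem 1.6], $X$ is then crepant birational over $S$ to a diagonal quotient $(T\times E)/G$ with $S=T/G$. This proves (b).

The quotient map from $T\times E$ is quasi-étale. Hence $T$ is canonical, and $K_T$ is $\mathbb Q$-linearly equivalent to the pullback of $A$.

Suppose that $G$ does not act freely in codimension two. Then some $\sigma\ne1$ has a fixed point on $E$ and fixes a prime divisor $D\subset T$ pointwise. Let $\bar D\subset S$ be the image of $D$. As $\sigma$ acts nontrivially on $H^1(E,\mathbb Z)$, the local monodromy of $Z$ is nontrivial at each point of $C\cap\bar D$. So (6.2) gives
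$$c(X)\ge A^{n-2}\cdot\bar D .$$

The inertia group of $D$ acts faithfully, by roots of unity, on the conormal line at the generic point of $D$. It is therefore central in the stabilizer $G_D$. So $G_D$ permutes the at most four fixed points of $\sigma$ on $E$, with point stabilizers of order at most six. Hence $|G_D|\le24$ and $\deg(D\to\bar D)\le12$. We conclude that
$$c(X)\ \ge\ \tfrac1{12}\,K_T^{n-2}\cdot D.$$

Under the hypotheses of (c), Theorem 5.1 now gives $c(X)\ge\delta_{n-1}/12$. Taking $\varepsilon_n\le\delta_{n-1}/12$ excludes this. So $G$ acts freely in codimension two, and $c(X)=0$ by [HS, Theorem 1.1]. This proves Theorem C, and Corollary D is the case $n=4$. ∎

**Example 6.1.** Unlike Theorem A, the gap does not extend to klt varieties, even in dimension three.

Let $k\ge3$ be odd, and let $T_0$ be the toric surface with rays $(1,-1)$, $(1,1)$, $(0,1)$, $(-k,2)$. The curve $D$ of the ray $(0,1)$ has $K_{T_0}\cdot D=1/k$, and is contracted by a morphism $T_0\to T_1$. It is the only curve fixed pointwise by the involution $\iota$ in the one-parameter subgroup $(0,1)$.

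Take a double cover of $T_1/\iota$ branched along a general sufficiently ample divisor, and let $T$ be its pullback to $T_0$. Then $T$ is klt with $K_T$ ample. The involution $\iota$ fixes exactly two curves on $T$, each of canonical degree $1/k$.

Let $X$ be the crepant model of $(T\times E)/(\iota,-1)$ that extracts the divisors over its curves of $A_1$-singularities. Its slices are smooth, and their singular fibres are of type $I_0^*$ and lie over the two fixed curves. So $\hat c_2(X)\cdot K_X=12/k$, which tends to zero.

## References

- [Amb] F. Ambro, *Shokurov's boundary property*, J. Differential Geom. 67 (2004).
- [Bir] C. Birkar, *Geometry of polarised varieties*, Publ. Math. IHÉS 137 (2023); arXiv:2006.11238.
- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [BZ] C. Birkar, D.-Q. Zhang, *Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs*, Publ. Math. IHÉS 123 (2016).
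- [Bra] L. Braun, *The local fundamental group of a Kawamata log terminal singularity is finite*, Invent. Math. 226 (2021).
- [FC] G. Faltings, C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.
- [Gra] A. Grassi, *On a question of J. Kollár*, Contemp. Math. 162 (1994).
- [GKPT] D. Greb, S. Kebekus, T. Peternell, B. Taji, *The Miyaoka–Yau inequality and uniformisation of canonical models*, Ann. Sci. ENS 52 (2019).
- [HM] C. Hacon, J. McKernan, *Boundedness of pluricanonical maps of varieties of general type*, Invent. Math. 166 (2006).
- [HS] F. Hao, S. Schreieder, *Equality in the Bogomolov–Miyaoka–Yau inequality in the non-general type case*, J. reine angew. Math. 775 (2021); arXiv:2003.14020.
- [IM] M. Iwai, S. Matsumura, *Abundance theorem for minimal compact Kähler manifolds with vanishing second Chern class*, preprint, 2022.
- [IMM] M. Iwai, S. Matsumura, N. Müller, *Minimal projective varieties satisfying Miyaoka's equality*, arXiv:2404.07568.
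- [Kaw] Y. Kawamata, *Flops connect minimal models*, Publ. RIMS 44 (2008).
- [Kol93] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993).
- [Kol94] J. Kollár, *Log surfaces of general type; some remarks*, Contemp. Math. 162 (1994).
- [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
- [KP] S. Kovács, Zs. Patakfalvi, *Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension*, J. Amer. Math. Soc. 30 (2017).
- [LT] S. Lu, B. Taji, *A characterization of finite quotients of abelian varieties*, IMRN (2018).
- [Mor] S. Mori, *On 3-dimensional terminal singularities*, Nagoya Math. J. 98 (1985).
- [Mül] N. Müller, *Inequalities of Miyaoka–Yau type & uniformisation of varieties of intermediate Kodaira dimension*, arXiv:2601.15138.
- [MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.
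- [OAI] OpenAI, *Log abundance in characteristic zero*, preprint, 24 September 2026.
- [Tak] S. Takayama, *Pluricanonical systems on algebraic varieties of general type*, Invent. Math. 165 (2006).
- [Zuo] K. Zuo, *On the negativity of kernels of Kodaira–Spencer maps on Hodge bundles and applications*, Asian J. Math. 4 (2000).
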